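\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheoremstyle{Normal}{}{}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{Normal}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{setting*}{Switching, Open, Mass-Action}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\har}{\operatorname{har}}
\newcommand{\pair}[2]{\langle #1\,;\,#2\rangle}

\title{Classification of the stability phase diagrams of randomly switching open reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

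\begin{document}
\maketitle

\begin{abstract}
A stochastic reaction network in a randomly switching environment can gain and lose stability as the switching rate varies. In this paper we determine exactly which patterns of stability can occur. Let $E$, $P$ and $T$ be the sets of switching rates at which a mass-action model with two environments is exponentially ergodic, positive recurrent and transient. We prove that a triple $(E,P,T)$ occurs if and only if $E$ is open, $E\subseteq P$, and $P$ and $T$ are disjoint $F_\sigma$ sets. Every such triple is realized by a bimolecular model in which all species flow in and out. Every such triple is also realized by an open model with exactly linear drift, whose drift matrices do not depend on the triple. In particular, one model can have infinitely many transitions between exponential ergodicity and evanescence, and its behavior need not settle under either fast or slow switching.
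\end{abstract}

\section{Introduction}

A chemical reaction network (CRN) with stochastic mass-action kinetics is a continuous-time Markov chain that records molecule counts. Its rate constants often depend on a fluctuating environment, which is commonly modeled by letting the network switch at random times. A basic question is how the stability of the resulting process depends on the switching rate $\kappa$.

This dependence can be delicate. For switched linear ODEs, changing $\kappa$ alone can destroy stability \cite{BLMZ}, and can do so repeatedly \cite{LMR}. Cappelletti, Howells and Xu \cite{CHX} studied the question for stochastic CRNs with asymptotically linear drift. For large and for small $\kappa$ they gave matrix criteria for exponential ergodicity and, when all reactions are at most monomolecular, for evanescence. They also built models with any prescribed finite number of phase transitions, using more species for more transitions. They did not classify what can happen between the two extremes.

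In the present paper we find all the possibilities (Theorem \ref{thm:main}). The set of exponentially ergodic switching rates is open, the positive recurrent and transient sets are $F_\sigma$, and there is no other restriction beyond the obvious inclusions. This remains true in each of two narrow classes of models. The first consists of the fully open bimolecular networks, a standard class in stability theory \cite{AK}. The second consists of the fully open networks with exactly linear drift, which belong to the setting of \cite{CHX}. There a single pair of drift matrices is compatible with every phase diagram, so the diagram is dictated by reactions that have no effect on the mean.

These results contrast with recent structural theorems. Weakly reversible networks are always positive recurrent \cite{CC,Peng}. The same follows for switching between them, since the environment can be encoded by extra species. First-order networks in a constant environment have a spectral and structural classification \cite{WKJ}. For our two classes, no computable criterion for stability exists (Example \ref{ex:undecidable}).

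Our models estimate their own switching rate, and several of the ingredients are known. Gamarnik \cite{Gamarnik} used counter machines to prove that stability of constrained random walks is undecidable. Soloveichik, Cook, Winfree and Bruck \cite{SCWB} simulated such machines with stochastic CRNs, and Finkel, Haddad and Ye \cite{FHY} obtained undecidability results for Petri nets with polynomial weights. We borrow the use of epidemics for computation from Angluin, Aspnes and Eisenstat \cite{AAE}. The link between $F_\sigma$ sets and eventually correct statistical tests is due to Dembo and Peres \cite{DP}, following Cover \cite{Cover}, and storing a sequence in the bias of a coin is a standard device. Related questions about phase diagrams appear for quantum spin systems in \cite{BCW} and for noisy cellular automata in \cite{MST}.

The simulations just cited store their data in individual molecules, or tokens, that persist. In an open network every molecule leaves after a time of order one, and stray molecules of every species keep arriving. Yet $\kappa$ can only be learned over long times. We therefore store information in the growth rates of large populations, and use individual molecules only for computations lasting a time $o(1)$. Linear drift creates a second difficulty, because every nonlinear reaction must then have mean effect zero.

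The rest of this section fixes notation. Section \ref{sec:main} states the main theorems and proves necessity. Section \ref{sec:abstract} describes a mechanism that produces a given phase diagram, and Sections \ref{sec:bi} and \ref{sec:lin} build it in the two classes. Section \ref{sec:examples} gives examples and Section \ref{sec:open} lists open problems. Standard facts on Markov chains are collected in the Appendix.

\subsection{Notation and Terminology}

A CRN on $d$ species is a finite set of reactions $y\to y'$ between \emph{complexes} $y,y'\in\ZZ^d_{\ge0}$. Under \emph{mass-action kinetics}, the rate $\lambda_{y\to y'}(x)$ is a positive rate constant times $\prod_i(x_i)_{y_i}$, where $(a)_j=a(a-1)\cdots(a-j+1)$. Rate constants equal $1$ unless stated otherwise. If a construction lists a reaction several times we add the constants, and we discard reactions with $y=y'$. The name of a species also denotes its count.

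A CRN is \emph{fully open} if it contains $0\rightleftarrows S$ for every species $S$. It is \emph{bimolecular} if every complex has at most two molecules. It has \emph{linear drift} if, for some matrix $M$ and vector $b$,
\[
\sum_{y\to y'}\lambda_{y\to y'}(x)(y'-y)=Mx+b\qquad\text{for all }x\in\ZZ^d_{\ge0}.
\]

An irreducible chain is \emph{exponentially ergodic} if its law converges to a stationary distribution in total variation at an exponential rate independent of the initial state. For the irreducible chains considered here, transience is the same as \emph{evanescence}, meaning escape to infinity. An $F_\sigma$ set is a countable union of closed sets.

The letters $c,C,\delta$ denote positive constants that may change from line to line. They may depend on the model and on $\kappa$, but never on the state. For a process started with $n$ molecules, an event holds \emph{with high probability} (w.h.p.) if it fails with probability at most $C(1+n)^{-\delta}$.

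\subsection{Setting}

\begin{setting*}[SOM]
Let $\mathcal R_1,\mathcal R_2$ be fully open mass-action CRNs on the same $d$ species. For $\kappa>0$, let $Z_\kappa$ be the Markov chain on $\ZZ^d_{\ge0}\times\{1,2\}$ whose last coordinate, the \emph{environment}, switches at rate $\kappa$ in each direction, and whose counts follow $\mathcal R_i$ in environment $i$. Its generator is $\mathcal L_\kappa$. The chain is irreducible, and we assume that it is non-explosive for every $\kappa$.

The \emph{phase diagram} of the model is the triple $(E,P,T)$ of sets of $\kappa\in(0,\infty)$ for which $Z_\kappa$ is, respectively, exponentially ergodic, positive recurrent and transient. Outside $P\cup T$ it is null recurrent.\hfill //
\end{setting*}

We call a model bimolecular, or say that it has linear drift, if this is true of both $\mathcal R_1$ and $\mathcal R_2$. In either case
\begin{equation}\label{eq:growth}
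\mathcal L_\kappa(1+\|x\|_1)\le C(1+\|x\|_1),
\end{equation}
so non-explosivity is automatic.

A \emph{cycle} is a sojourn in environment $1$ together with the following sojourn in environment $2$. When the process starts in environment $1$, we write $t_k$ for the end of the $k$-th cycle and $\sigma_k$ for the time that cycle spends in environment $1$. The mean length of a cycle is $\mu:=2/\kappa$.

\section{Phase Diagrams}\label{sec:main}

Our main theorem describes every phase diagram in the SOM Setting.

\begin{theorem}\label{thm:main}
For $E,P,T\subseteq(0,\infty)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $E$ is open, $E\subseteq P$, and $P$ and $T$ are disjoint $F_\sigma$ sets.
\item[(ii)] $(E,P,T)$ is the phase diagram of an SOM model.
\item[(iii)] $(E,P,T)$ is the phase diagram of a bimolecular SOM model.
\item[(iv)] $(E,P,T)$ is the phase diagram of an SOM model with linear drift.
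\end{enumerate}
In each of (iii) and (iv) the species and reactions can be fixed once and for all, with rate constants depending on $(E,P,T)$ through one real parameter. In (iv) the drifts $M_1x+b_1$ and $M_2x+b_2$ do not depend on this parameter.
\end{theorem}

Explicitly described diagrams need no real parameter. Call a set \emph{effectively open} if it is the union of a computable sequence of open intervals, possibly empty, with rational endpoints. Call $(E,P,T)$ \emph{effective} if $E$ is effectively open and each of $P,T$ is the union of a sequence of closed sets whose complements are effectively open, uniformly in the index.

\begin{theorem}\label{thm:effective}
If $(E,P,T)$ is effective and satisfies (i), then the models in (iii) and (iv) can be chosen with rational rate constants.
\end{theorem}

Clearly (iii) and (iv) each imply (ii). The next implication is short.

\begin{proof}[Proof that (ii) implies (i)]
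Start from a fixed state, let $\tau$ be the return time to it, and let $J_k$ be the $k$-th jump time. The functions $r_k(\kappa)=\PP(\tau\le J_k)$ and $e_k(\kappa)=\E[\tau\wedge J_k]$ are finite sums over paths, so they are continuous. Since $J_k\to\infty$,
\[
T=\bigcup_i\bigcap_k\{r_k\le1-1/i\},\qquad P=\bigcup_i\bigcap_k\{e_k\le i\}.
\]
Both sets are therefore $F_\sigma$. They are disjoint, and $E\subseteq P$.

On $[0,t]$, the law of $Z_{\kappa'}$ has density $(\kappa'/\kappa)^{N_t}e^{-(\kappa'-\kappa)t}$ with respect to that of $Z_\kappa$, where $N_t$ is the number of switches. The second moment of this density is $e^{t(\kappa'-\kappa)^2/\kappa}$. By the Cauchy--Schwarz inequality,
\[
\PP_{\kappa'}(\tau>t)^2\le\PP_\kappa(\tau>t)\,e^{t(\kappa'-\kappa)^2/\kappa}.
\]
An exponential tail at $\kappa$ thus gives one at all nearby $\kappa'$, and $E$ is open by Theorem \ref{thm:hitting}.
\end{proof}

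For the converse we fix a triple satisfying (i). The models will contain three exponentially growing populations, whose relative sizes record both the elapsed time and an estimate of $\kappa$. Once per cycle a short computation reads these sizes and decides whether to destroy the populations. In the $k$-th cycle it does so with probability of order
\[
1,\qquad k^{-3/4},\qquad \frac1{k\log k},\qquad\text{or}\qquad0,
\]
according to whether $\kappa$ appears to lie in $E$, in $P\setminus E$, outside $P\cup T$, or in $T$.

\section{Recurrence and Transience}\label{sec:abstract}

\subsection{Recording the Switching Rate}\label{sec:free}

Fix $\eps=10^{-3}$. Consider molecules $A,B,D,D'$, each of which divides in two at rate $2$ and dies at rate $1$. Each of the four kinds also immigrates at a constant positive rate. In addition:
\begin{itemize}
\item each $B$ is lost at rate $\eps$;
\item in environment $1$, the conversions $D\rightleftarrows D'$ occur at rate $\eps$ per molecule;
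\item all $D'$ are deleted at the end of each cycle.
\end{itemize}
Let $A_k,B_k,D_k$ be the counts at time $t_k$. We use only their marginal laws.

A line of descent that begins a cycle as $D$ escapes the deletion with probability $e^{-\psi(\sigma)}$, where $\sigma$ is the time in environment $1$ and $\psi(s)=-\log\frac{1+e^{-2\eps s}}2$. The function $\psi$ is strictly concave, with $0<\psi(s)<\eps s$ for $s>0$. Hence
\[
p=p(\kappa):=\frac{\E\psi(\sigma_1)}{\eps\mu}=\frac1{2\eps}\int_0^\infty\kappa\,\psi(s/\kappa)e^{-s}\,ds
\]
is a computable, continuous, strictly increasing function from $(0,\infty)$ to $(0,1/2)$.

\begin{lemma}\label{lem:free}
Suppose that $A_0,B_0,D_0\le N$, where $N\ge1$, and that there is initially no $D'$. Let $\eta\in(0,1]$. With probability at least $1-Ce^{-c\eta^2k}$, each of
\[
\log A_k-\mu k,\qquad\log B_k-(1-\eps)\mu k,\qquad\log D_k-(1-\eps p)\mu k
\]
lies in $[-\eta k,\ \eta k+\log N]$. The constants do not depend on $N$, $\eta$ or $k$.
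\end{lemma}

\begin{proof}
We treat $D$. The other two are simpler cases of the same argument. Condition on the environment, and let $a(t)$ be the expected number of descendants at time $t$ of one $D$ present at time $0$. Then $\log a(t_k)=t_k-\sum_{i\le k}\psi(\sigma_i)$ is a sum of i.i.d.\ variables with exponential tails and mean $(1-\eps p)\mu$. By Bernstein's inequality we may assume that it is within $\eta k/4$ of its mean, and that $t_k\ge\mu k/2$.

The $i$-th deletion multiplies $a$ by at least $\max\{1/2,e^{-\eps\sigma_i}\}$, so
\[
\tfrac12e^{(1-\eps)(t-s)}\le a(t)/a(s)\le e^{t-s}\qquad(s\le t).
\]
A molecule alive at time $s$ has on average at most $2a(t)/a(s)$ descendants at time $t$, and at least $a(t)/(2a(s))$ if it is a $D$. The conditional mean of $D_k$ is therefore at most $CNa(t_k)$, and Markov's inequality gives the upper bound.

Let $Y$ be the number of descendants at time $t_k$ of a $D$ that immigrates at time $s$. Integrating over the time at which two lines of descent separate gives
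\[
\E Y^2\le\E Y+4\int_s^{t_k}\frac{2a(t)}{a(s)}\left(\frac{2a(t_k)}{a(t)}\right)^2dt\le C(\E Y)^2.
\]
By the Paley--Zygmund inequality, $Y\ge e^{-s}a(t_k)/4$ with probability at least $c$. Distinct immigrants have conditionally independent families. Except with probability $e^{-c\eta k}$, some immigrant arriving before time $\min\{1,\mu\}\eta k/4$ satisfies this inequality. This gives the lower bound when $\eta k$ is large. Otherwise the claim is trivial for large $C$.
\end{proof}

\subsection{The Decision}

Choose compact sets $\Gamma_1,\Gamma_2,\dots\subseteq[0,1]$ such that those of odd index have union $p(P)$ and those of even index have union $p(T)$. Let $\Gamma_0=[0,1]\setminus p(E)$, which is also compact. For $j>i$, let $\Gamma_{i,j}$ be the union of the closed dyadic subintervals of $[0,1]$ of length $2^{-j}$ that meet $\Gamma_i$. For $j\le i$, let $\Gamma_{i,j}=[0,1]$.

In the effective case, the complements of the $\Gamma_i$ can be taken effectively open, uniformly in $i$. We then use instead the dyadic intervals not covered by the first $j$ intervals listed for the complement, so that $\Gamma_{i,j}$ is computable. In both cases $\Gamma_{i,j}$ decreases to $\Gamma_i$ as $j\to\infty$.

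For $j\ge1$ and $x\in[0,1]$, put
\[
\iota^-=\min\{i\ge1:\dist(x,\Gamma_{i,j})\le3/j\},\qquad
\iota^+=\min\{i\ge1:\dist(x,\Gamma_{i,j+1})\le1/(j+1)\}.
\]
Define the \emph{verdict} $\phi_j(x)$ to be $\mathsf E$ if $\dist(x,\Gamma_{0,j})>1/j$. Otherwise let it be $\mathsf N$ if $\iota^-\ne\iota^+$, and $\mathsf P$ or $\mathsf T$ if their common value is odd or even, respectively.

\begin{lemma}\label{lem:verdict}
If $\kappa\in E$, then $\phi_j=\mathsf E$ on a fixed neighborhood of $p$ for all large $j$. If $\kappa\notin E$, then on the set $\{x:|x-p|\le1/(j+1)\}$ the function $\phi_j$ never takes the value $\mathsf E$, and it is identically
\begin{itemize}
\item $\mathsf P$ for all large $j$, if $\kappa\in P$;
\item $\mathsf T$ for all large $j$, if $\kappa\in T$;
\item $\mathsf N$ for infinitely many $j$, if $\kappa\notin P\cup T$.
\end{itemize}
\end{lemma}

\begin{proof}
By compactness, $\dist(p,\Gamma_{i,j})$ increases to $\dist(p,\Gamma_i)$. This gives the statements about $\mathsf E$. It also shows that if $i\ge1$ is the least index with $p\in\Gamma_i$, then $\iota^-=\iota^+=i$ for large $j$.

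If there is no such index, then $\alpha_j:=\min\{i\ge1:\dist(p,\Gamma_{i,j})\le2/j\}$ is finite and tends to infinity. So $\alpha_j<\alpha_{j+1}$ for infinitely many $j$. For these $j$ the triangle inequality gives $\iota^-\le\alpha_j<\alpha_{j+1}\le\iota^+$.
\end{proof}

A \emph{program} has finitely many counters, initially zero, and finitely many instructions, the first being $q_0$. Each instruction $q$ is of one of the following kinds.
\begin{itemize}
\item \emph{Increment $X$}: add one to the counter $X$ and go to $q'$.
\item \emph{Test $X$}: if $X>0$, subtract one and go to $q'$. Otherwise go to $q''$.
\item \emph{Toss}: go to $q'$ with probability $1/2$ (a fair coin) or $\beta$ (the \emph{advice coin}). Otherwise go to $q''$.
\item \emph{Sample}: go to $q_B$ with probability $\pi_B$, to $q_D$ with probability $\pi_D$, and otherwise to $q_A$.
\end{itemize}
A successor may also be one of two final outputs, \emph{hold} and \emph{kill}. Increments and tests suffice to compute every computable function \cite{Minsky}. By inserting idle tosses, we assume that the successor relation has no loops of length one or two.

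Let $h(\pi)$ be the probability of the output kill, where $\pi=(\pi_B,\pi_D)$. Call $\pi$ \emph{$(k,\eta)$-typical} if
\[
|\log\pi_B+\eps\mu k|\le\eta k\qquad\text{and}\qquad|\log\pi_D+\eps p\mu k|\le\eta k.
\]
Let $h_k^-$ and $h_k^+$ be the infimum and supremum of $h$ over the $(k,4k^{-1/4})$-typical pairs.

\begin{lemma}\label{lem:program}
There are a program, a number $\beta\in[1/9,1/3]$, and integers $u_j$ with $u_{j+1}\ge2^{u_j}$, such that the following hold for every $\kappa$ and all large $k$.
\begin{enumerate}
\item[(a)] If $\kappa\in E$, then for some fixed $\eta>0$ we have $h\ge1/2$ at all $(k,\eta)$-typical pairs.
\item[(b)] If $\kappa\in P$, then $h_k^-\ge ck^{-3/4}$.
\item[(c)] If $\kappa\notin E$, then $h_k^+\le Ck^{-3/4}$. If $\kappa\in T$, then $h_k^+\le Ck^{-2}$.
\item[(d)] If $\kappa\notin P\cup T$, then for infinitely many $j$,
\[
\frac c{k\log k}\le h_k^-\le h_k^+\le\frac C{k\log k}\qquad\text{whenever }Cu_j\le k\le u_{j+1}/C.
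\]
\end{enumerate}
If $\pi_B,\pi_D\ge n^{-2\eps}$, the program stops within $n^{1/100}$ instructions with probability $1-O(1/n)$. Only $\beta$ depends on $(E,P,T)$. If the triple is effective, there is also such a program, depending on the triple, that has no advice coin.
\end{lemma}

\begin{proof}
Each $\Gamma_{i,j}$ with $i<j$ is described by $2^j$ bits. List all these bits in a fixed computable order, and write them as the decimal digits of $\beta$, using the digits $1$ and $3$. By Chebyshev's inequality, $100^{L+1}$ advice tosses determine the first $L$ digits with error probability below $1/4$.

So there is a subroutine which, given $j$ and a multiple $x\in[0,1]$ of $1/(j+1)$, makes a computable number of tosses, always stops, and returns $\phi_j(x)$ with probability at least $3/4$. Exhaustive simulation computes a bound $b_j$ on its number of instructions. In the effective case the subroutine needs no tosses.

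Next take a deterministic routine that keeps track of its running time and acts as follows for $j=1,2,\dots$. It computes $b_j$, idles for at least $b_j+2^{u_{j-1}}$ instructions, and then executes a marked instruction. Here $u_j$ is the time of the $j$-th such execution, and $u_0=1$. Running this routine against a countdown computes $j(u):=\max\{j:u_j\le u\}$ in $O(u)$ instructions.

The program is the following.
\begin{enumerate}
\item Sample until the outcome $B$ occurs, and let $G_B$ be the number of samples. Obtain $G_D$ in the same way. Put $u=1+\lfloor\log_2G_B\rfloor$ and $v=1+\lfloor\log_2G_D\rfloor$.
\item Compute $j=j(u)$, and output hold if $j=0$. Let $x\in[0,1]$ be a multiple of $1/(j+1)$ nearest to $v/u$.
\item Run the subroutine for $\phi_j(x)$ independently $u$ times, and take the most frequent result.
\item For the results $\mathsf E,\mathsf P,\mathsf N,\mathsf T$, use fair coins to output kill with probability $1$, of order $u^{-3/4}$, of order $1/(u\log u)$, and $0$, respectively. Otherwise output hold.
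\end{enumerate}
Since $b_j\le u$, steps 2--4 take a number of instructions polynomial in $u+v$. The whole run therefore takes $O(G_B+G_D)$ instructions, which gives the bound on the running time.

A geometric variable $G$ with success probability $r$ satisfies $\PP(|\log(rG)|>y)\le Ce^{-y}$. So if $\pi$ is $(k,\eta)$-typical and $\eta$ is small, then except with probability $Ce^{-\eta k}$ we have
\[
ck\le u\le Ck\qquad\text{and}\qquad|v/u-p|\le C(\eta+1/k).
\]
On this event, step 3 returns $\phi_j(x)$ except with probability $e^{-u/8}$, by Hoeffding's inequality. Also $j\to\infty$ as $k\to\infty$, and $j\le C\log k$. Taking $\eta$ small and fixed, Lemma \ref{lem:verdict} gives (a). Taking $\eta=4k^{-1/4}$, we have $|x-p|\le1/(j+1)$ for large $k$, and Lemma \ref{lem:verdict} gives (b)--(d).
\end{proof}

\subsection{Stability}

We now state what is required of a network. Below, $n$ and $n'$ are the numbers of molecules at the beginning and end of a cycle.

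\begin{definition}\label{def:impl}
Consider an SOM model satisfying \eqref{eq:growth}. Suppose that certain states in environment $1$, including the empty one, are called \emph{fresh}, and that each carries numbers $A,B,D$ with $\max\{A,B,D\}\le n\le A+B+D$. Suppose that two disjoint events, \emph{quiet} and \emph{fatal}, are defined for a cycle that starts fresh. The model \emph{implements} a program if the following hold for each $\kappa$ and all small $\gamma>0$.
\begin{enumerate}
\item[(H1)] A quiet cycle ends fresh and never has zero molecules. There is a Markov chain on the fresh states, the \emph{free chain}, whose coordinates $A_k,B_k,D_k$ have the laws of Section \ref{sec:free}. It can be coupled with the model so that the two agree after $k$ cycles whenever these are all quiet.
\item[(H2)] From a fresh state, the cycle is w.h.p.\ quiet or fatal, and $\E[(1+n')^\gamma;\text{fatal}]\le C\,\PP(\text{fatal})$.
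\item[(H3)] From a nonempty fresh state with $B,D\ge n^{1-2\eps}$, and with $h=h(B/n,D/n)$,
\[
ch-Cn^{-\delta}\le\PP(\text{fatal})\le h+Cn^{-\delta}.
\]
\item[(H4)] From any state in environment $1$, $\E[(1+n')^\gamma;\text{the cycle does not end fresh}]\le C$.
\end{enumerate}
\end{definition}

\begin{prop}\label{prop:abstract}
A model that implements a program as in Lemma \ref{lem:program} has phase diagram $(E,P,T)$.
\end{prop}

\begin{proof}
The proof has three parts. We first estimate the number of consecutive quiet cycles. We then prove the required stability, and finally the required instability.

\textbf{Part 1:} Start from a fresh state with $n$ molecules. Let $\nu$ be the index of the first cycle that is not quiet, and put $s_k=\PP(\nu>k)$.

For $k\ge k_0:=C\log^2(n+2)$, apply Lemma \ref{lem:free} with $\eta=k^{-1/4}$. On the event in that lemma, the free chain has $n_k\ge e^{\mu k/2}$ molecules, $B_k,D_k\ge n_k^{1-2\eps}$, and $(B_k/n_k,D_k/n_k)$ is $(k,4k^{-1/4})$-typical. So (H1)--(H3) give
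\begin{equation}\label{eq:rec}
(1-h_k^+)s_k-Ce^{-c\sqrt k}\le s_{k+1}\le(1-ch_k^-)s_k+Ce^{-c\sqrt k}\qquad(k\ge k_0).
\end{equation}
We draw three conclusions, using Lemma \ref{lem:program}.
\begin{itemize}
\item If $\kappa\notin T$, then $\sum h_k^-=\infty$ by (b) and (d). Hence $s_k\to0$, and $\nu<\infty$ almost surely.
\item If $\kappa\in P$, then (b) gives $s_k\le C\exp(-c(k^{1/4}-k_0^{1/4}))$. Hence $\E\nu\le C\log^2(n+2)$.
\item If $\kappa\in E$, repeat the argument with a small fixed $\eta$. By (a), $s_{k+1}\le(1-c)s_k+Ce^{-ck}$ for $k\ge C\log(n+2)$. Hence $\PP(\nu>C\log(n+2)+k)\le Ce^{-ck}$.
\end{itemize}

\textbf{Part 2:} By (H2), Lemma \ref{lem:growth} and the Cauchy--Schwarz inequality, for small $\gamma$ a cycle from a fresh state satisfies
\[
\E[(1+n')^\gamma;\text{neither quiet nor fatal}]\le C(1+n)^{-\delta}.
\]
Sum this and the bound for fatal cycles over the cycles up to the $\nu$-th. The number $n^*$ of molecules at the end of that cycle then satisfies
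\[
\E[(1+n^*)^\gamma;\nu<\infty]\le C+C\sum_{k\ge0}\E(1+A_k)^{-\delta}\le C.
\]
The last bound is uniform in the starting state, because the lower bound in Lemma \ref{lem:free} does not involve $N$.

Now start anywhere, wait for environment $1$, and divide time into \emph{epochs}. An epoch begins with one cycle. If that cycle does not end fresh, the epoch is over. Otherwise it continues through the next cycle that is not quiet. By (H4) and the last display, the number of molecules at the end of an epoch has bounded $\gamma$-th moment, whatever the starting state.

Let $\kappa\notin T$. All epochs are then finite, and there is a finite set $F$ in which each epoch ends with conditional probability at least $1/2$. The index $I$ of the first such epoch satisfies $\PP(I>i)\le2^{-i}$. So $Z_\kappa$ is recurrent.

Let $\nu_i$ be the number of cycles in epoch $i$, and let $\mathcal F_i$ be the history up to its end. For $i\ge2$, given $\mathcal F_{i-2}$, the number of molecules after the first cycle of epoch $i$ has bounded $\gamma$-th moment by Lemma \ref{lem:growth}. Its logarithm therefore has a uniform exponential tail. For $i=1$ the same holds with constants depending on the initial state.

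If $\kappa\in P$, Part 1 now gives $\E[\nu_i\mid\mathcal F_{i-2}]\le C$, so
\[
\E\sum_{i\le I}\nu_i\le\E\nu_1+C\sum_{i\ge2}\PP(I>i-2)<\infty.
\]
By Wald's identity the hitting time of $F$ has finite mean, and $Z_\kappa$ is positive recurrent.

If $\kappa\in E$, Part 1 gives $\E[e^{c\nu_i}\mid\mathcal F_{i-2}]\le C$. Treating odd and even indices separately, we get $\PP(\nu_2+\dots+\nu_i>Ci)\le Ce^{-ci}$. Since $\nu_1$ and $I$ have exponential tails, so does $\sum_{i\le I}\nu_i$. Since $\PP(t_k>2\mu k)\le e^{-ck}$, so does the hitting time of $F$. By Theorem \ref{thm:hitting}, $Z_\kappa$ is exponentially ergodic.

\textbf{Part 3:} Let $\kappa\notin E$, and let $k_1$ be a large constant. Run the free chain from the empty state for $k_1$ steps. If the event of Lemma \ref{lem:free} with $\eta=k_1^{-1/4}$ holds, start the model from the state reached, and number its cycles from $k_1+1$. Only finitely many starting states can arise. Let $s_k$ now be the probability that the model is started and that its cycles up to the $k$-th are quiet.

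Then $s_{k_1}\ge3/4$, and \eqref{eq:rec} holds for $k\ge k_1$ with constants independent of $k_1$. Put $\Pi_k=\prod_{k_1\le i<k}(1-h_i^+)$. By (c), $\Pi_k\ge\exp(-Ck^{1/4})$. Therefore, if $k_1$ is large,
\[
\frac{s_k}{\Pi_k}\ge\frac34-\sum_{i\ge k_1}\frac{Ce^{-c\sqrt i}}{\Pi_{i+1}}\ge\frac12.
\]
Let $\tau$ be the first time at which the model has no molecules. By (H1), for large $k$ one of the finitely many starting states satisfies
\[
\PP(\tau>\mu k/2)\ge\Pi_k/2-Ce^{-ck}.
\]
So from some state $\tau$ has no exponential tail, and $Z_\kappa$ is not exponentially ergodic.

If $\kappa\in T$, then $\inf_k\Pi_k>0$ by (c), so $Z_\kappa$ is transient. If $\kappa\notin P\cup T$, take $j$ as in (d) and $k=\lfloor u_{j+1}/C\rfloor$. Then $u_j\le C\log k$, so for large $j$,
\[
\Pi_k\ge\exp(-Cu_j^{1/4})(\log k)^{-C}\ge k^{-1/2}.
\]
Hence $\E\tau=\infty$ from some state, and the recurrent chain $Z_\kappa$ is null recurrent.
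\end{proof}

\section{Bimolecular Networks}\label{sec:bi}

\begin{prop}\label{prop:bi}
Every program as in Lemma \ref{lem:program} is implemented by a bimolecular SOM model.
\end{prop}

The idea is to let the whole population hold the current instruction. Among $n$ molecules, the first to complete a chain of $i$ reactions does so at a time of order $n^{-1/i}$. It can then convert all the others in a time of order $(\log n)/n$. These separated time scales put the events in the right order.

\subsection{The Network}

A species is a pair consisting of a \emph{role} and a \emph{color}. The colors are $B$, $D$, $D'$ and white. There is a role $X$ for each counter, roles $H$ and $K$ for the outputs hold and kill, and three roles $[q]:=\{q,q^1,q^2\}$ for each instruction $q$.

In both environments, every species has the reactions $0\rightleftarrows S$, and $S\to2S$ with rate constant $2$. The color $B$ turns white at rate $\eps$. In environment $1$, the colors $D$ and $D'$ turn into each other at rate $\eps$. Color changes preserve roles.

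The remaining reactions are written in terms of roles. They apply to every molecule, or ordered pair of distinct molecules, with the given roles. The products are listed in the same order as the reactants and keep their colors. This is mass-action kinetics. In environment $1$ we have:
\begin{enumerate}
\item \emph{Aging.} $q\to q^1\to q^2$ for every instruction $q$.
\item \emph{Execution.}
\begin{itemize}
\item Increment: $q^2+q\to q'+X$.
\item Test: $q^1+X\to q'+q'$ and $q^2\to q''$.
\item Toss: $q^2+q\to q'+q$ and $q^2+q\to q''+q$, with the two probabilities as rate constants.
\item Sample: $q^2+s\to q_a+s$ for every role $s$. Here $a$ is the color of the second molecule if that is $B$ or $D$, and $a=A$ otherwise.
\end{itemize}
\item \emph{Conversion.} $r'+r\to r'+q'$ whenever the instruction $q'$ is a successor of $q$, $r\in[q]$ and $r'\in[q']$.
\item \emph{Output.} $H+s\to H+H$ for every role $s$, and $K+s\to K+K$ for every $s\ne H$.
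\end{enumerate}
In environment $2$ we have the \emph{annihilation} $K+K\to0$, and the \emph{reset} $s+s'\to q_0+q_0$ for all $s\ne K$ and all $s'$. A reset also turns white any reactant of color $D'$.

A state is fresh if all molecules have role $q_0$ and none has color $D'$. Let $A$ be the total number of molecules, and let $B,D$ count those colors. A cycle is fatal if all molecules have role $K$ when environment $1$ ends. It is quiet if it is not fatal, has no annihilation, never has zero molecules, and ends fresh. These two definitions make sense for any starting state in environment $1$.

In the absence of annihilations, $A$, $B$ and $D$ evolve as in Section \ref{sec:free} regardless of roles. So (H1) holds, with the free chain obtained by suppressing annihilation and resetting every molecule at the end of each cycle.

\subsection{Verification}

We first bound the duration of an epidemic.

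\begin{lemma}\label{lem:epidemic}
Consider two disjoint groups of molecules, of sizes $I,S\ge1$. Suppose that up to some stopping time $n/4\le I+S\le n^2$, molecules move from the second group to the first at rate at least $IS$, and all other changes of $I$ and $S$ are divisions and outflows. Then the expected time until this stopping time, or until one group is empty, is $O(n^{-1}\log n)$. The probability that the first group dies out in that period is also $O(n^{-1}\log n)$.
\end{lemma}

\begin{proof}
Let $\har(x)=1+\frac12+\dots+\frac1x$ and $f=\har(S)-\har(I)+\har(I+S)$, so that $0\le f\le C\log n$. Divisions and outflows contribute at most $5$ to the drift of $f$. Moves between the groups contribute at most
\[
-IS\left(\frac1S+\frac1{I+1}\right)\le-\frac n8.
\]
Dynkin's formula gives the first claim. The second follows because the first group dies out at rate at most $1$.
\end{proof}

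The next lemma does not require the computation to work correctly.

\begin{lemma}\label{lem:dichotomy}
The conclusions of (H2) hold from every state in environment $1$.
\end{lemma}

\begin{proof}
By gambler's ruin and Lemma \ref{lem:growth}, w.h.p.\ the population stays in $[n/2,n^2]$ until the cycle ends or an annihilation occurs. We stop the process if it leaves this range. The expected number of inflows in a cycle is bounded.

Call a state \emph{mixed} if some but not all molecules have role $K$. Consider a period between consecutive inflows in environment $1$. Once $K$ is present and $H$ is absent, Lemma \ref{lem:epidemic} applies to the molecules of role $K$ and the rest, until an $H$ appears. Once $H$ is present, it applies to the molecules of role $H$ and the rest. We also stop if the first group dies out, which has probability $O(n^{-1}\log n)$. A population of pure role $K$ or $H$ stays pure until the next inflow.

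The expected time spent in mixed states before stopping is therefore $O(n^{-1}\log n)$. Environment $1$ ends at rate $\kappa$, so w.h.p.\ it does not end in a mixed state.

Suppose it ends with no $K$. In environment $2$, a first $K$ can arise only by inflow. It is then reset at rate at least $n/2-1$, while a second one appears at a bounded rate. So w.h.p.\ two are never present together, and there is no annihilation. Meanwhile each molecule is reset at rate at least $n/2-2$. After a time $t$, the expected number with role other than $q_0$ or with color $D'$ is at most $n^2e^{-nt/4}+C/n$. Hence the cycle is w.h.p.\ quiet.

Suppose instead that the cycle is fatal. Until the next inflow or switch, which occurs after an independent exponential time $\xi$, all molecules have role $K$. By Jensen's inequality their mean number $g(t)$ satisfies $g'\le3g-2g^2$. So $g(t)\le C(1+1/t)$, whatever the initial number. The population at time $\xi$ thus has bounded $\gamma$-th moment for $\gamma<1$, and Lemma \ref{lem:growth} carries this bound to the end of the cycle.
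\end{proof}

\begin{lemma}\label{lem:execute}
Start from a fresh state with $B,D\ge n^{1-2\eps}$. The model can be coupled with a run of the program with $\pi=(B/n,D/n)$ so that w.h.p., before time $n^{-1/4}$ and before any switch, all molecules acquire the role given by its output.
\end{lemma}

\begin{proof}
Let $\ell=n^{1/100}$. W.h.p.\ the run has at most $\ell$ instructions, so its counters total at most $\ell$. We stop the process at time $n^{-1/4}$, or earlier if one of the following occurs:
\begin{itemize}
\item a switch or an inflow;
\item a division or outflow of a counter molecule;
\item more than $n^{4/5}$ first-order reactions in total.
\end{itemize}
These events have probabilities $O(n^{-1/4})$, $O(\ell n^{-1/4})$ and $O(n^{-1/20})$. Before stopping, at most $n^{4/5}$ molecules have an aged role, since only first-order reactions create them. Also, the color frequencies change by $O(n^{-1/5})$.

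Call the state \emph{ready for $q$} if all molecules other than counters have role $q$ or $q^1$, and at most $\sqrt n$ have role $q^1$. The initial state is ready for $q_0$. From a ready state, at least $n/2$ molecules of role $q$ age independently until an execution reaction fires. Each completes $i\le3$ successive first-order steps within a time $t\le1$ with probability at least $ct^i$. There are three cases.

If $q$ is not a test, a $q^2$ appears within time $\ell n^{-1/3}$, except with probability $e^{-c\ell}$. It executes at rate at least $n/2$. Its division or outflow, or the appearance of a second $q^2$, has rate $O(n^{4/5})$. So it executes first, except with probability $O(n^{-1/5})$. A toss has exactly the right probabilities, and a sample has them up to $O(n^{-1/5})$.

If $q$ tests an empty counter, the only possible execution is $q^2\to q''$. It occurs within time $\ell n^{-1/3}$, except with probability $e^{-c\ell}$.

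If $q$ tests a nonempty counter $X$, fix one molecule of role $X$ and put $t=\ell n^{-1/2}$. Each molecule of role $q$ independently has probability at least $ct^2$ of becoming $q^1$ and then meeting it by time $t$. So an execution occurs by then, except with probability $e^{-c\ell}$. The expected number of wrong executions $q^2\to q''$ in this period is $O(nt^3+\sqrt n\,t^2)=O(\ell^3n^{-1/2})$.

In each case the counters are now correct, and one or two molecules have the role of the correct successor, say $q'$. Apply Lemma \ref{lem:epidemic} to the groups $[q']$ and $[q]$, stopping if there is another execution or a second aging step. These events have total rate $O(\ell n^{4/5})$, since no $q^2$ remains unless $q$ is a test. So all of $[q]$ is converted first, except with probability $O(\ell n^{-1/5}\log n)$. The expected number of first-order reactions during the conversion is $O(\log n)$. By Markov's inequality, the conversion takes less than $n^{-1/3}$ and ends ready for $q'$, except with probability $O(n^{-1/2}\log n)$. If the successor is an output, the same argument applies with all other molecules as the second group.

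The failure probabilities over $\ell$ instructions sum to $O(n^{-1/10})$. The total time is $O(\ell^2n^{-1/3})=o(n^{-1/4})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bi}]
We have verified (H1) and (H2). A cycle that does not end fresh is not quiet, so (H4) follows from Lemmas \ref{lem:dichotomy} and \ref{lem:growth} and the Cauchy--Schwarz inequality.

For (H3), apply Lemma \ref{lem:execute}. If all molecules acquire role $K$, then with probability at least $c$ the switch precedes the next inflow, and the cycle is fatal. If all acquire role $H$, the proof of Lemma \ref{lem:dichotomy} shows that w.h.p.\ this role survives until the switch, so the cycle is not fatal.
\end{proof}

\section{Linear Drift}\label{sec:lin}

\begin{prop}\label{prop:lin}
Every program as in Lemma \ref{lem:program} is implemented by an SOM model with linear drift, whose drift does not depend on $\beta$.
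\end{prop}

A simple random walk has no drift but reaches zero almost surely. A fast pair of opposite reactions can therefore remove molecules without affecting the mean. We let first-order reactions propose all steps of the program blindly, and use such pairs to complete the legal proposals and erase the others.

\subsection{The Network}

The \emph{memory species} are $A,B,D,D'$, and $m$ is their total count. They have the reactions of Section \ref{sec:free}, apart from the deletion. Every species has the reactions $0\rightleftarrows S$, which for the memory species are the immigration and death.

A \emph{fair pair} consists of reactions $y\to y+z$ and $y\to y-z$ with equal rate constants. It contributes nothing to the drift. Let $\pair yz_j$ denote the collection of fair pairs with jumps $\pm z$ and sources $y+S_1+\dots+S_j$, one for each ordered $j$-tuple of memory species. If $y$ contains $i$ memory molecules, the total rate of each jump is the mass-action rate of $y$ times $(m-i)_j$.

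A \emph{rule} $y\Rightarrow y'$ consists of two complexes of non-memory species with disjoint supports, a set of \emph{inhibitors} not occurring in $y$, and a set of memory species called \emph{drivers}. Unless stated otherwise, all four memory species are drivers. The rule is \emph{applicable} at $x$ if $x\ge y$ and no inhibitor is present.

Each rule has its own \emph{marker} species $W$, and contributes the following reactions to environment $1$:
\[
\begin{array}{lll}
\text{propose:}&S\to S+W+y'&\text{for each driver }S,\\
\text{abort:}&\pair{W+y'+I}{W+y'}_{80}&\text{for each inhibitor }I,\\
\text{commit:}&\pair{W+y}{W+y}_{60},&\\
\text{undo:}&\pair{W+y'}{W+y'}_{40},&\\
\text{discard:}&\pair WW_{20}.&
\end{array}
\]
We call the subscript the \emph{priority}.

Take a species $q$ for each instruction, a species $X$ for each counter, and species $H_1,H_2,K$. As successors, hold stands for $H_1$ and kill stands for $2K$. The following rules are all inhibited by $H_1$ and $H_2$.
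\begin{itemize}
\item Start: $0\Rightarrow q_0$, also inhibited by every instruction species.
\item Increment: $q\Rightarrow q'+X$.
\item Test: $q+X\Rightarrow q'$, and $q\Rightarrow q''$ with $X$ as a further inhibitor.
\item Fair toss: $q\Rightarrow q'$ and $q\Rightarrow q''$.
\item Sample: $q\Rightarrow q_B$, $q\Rightarrow q_D$ and $q\Rightarrow q_A$, with drivers $\{B\}$, $\{D\}$ and $\{A,D'\}$, respectively.
\item Advice toss: $q\Rightarrow q^*+U+V$ and $q^*\Rightarrow q^{**}$, with new instruction species $q^*,q^{**}$ and new counters $U,V$. From $q^{**}$, ordinary tests record whether $V=0$, empty $U$ and $V$, and go to $q'$ if $V$ was zero and to $q''$ otherwise.
\end{itemize}
There are three more rules, with no inhibitors: $H_1\Rightarrow2H_2$, $H_2\Rightarrow2H_1$ and $K\Rightarrow0$.

Finally, we add the following fair pairs.
\begin{itemize}
\item In environment $1$, the \emph{advice pairs} $\pair{q^*+U+V}{U-V}_1$, with rate constant $\theta=\beta/(1-2\beta)$.
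\item In environment $1$, the \emph{collapse pairs} $\pair{2K+S}S_3$ for each memory species $S$.
\item In environment $2$, the \emph{cleaning pairs} $\pair SS_1$, $\pair{3S}S_0$ and $\pair{3S}S_1$ for each species $S\notin\{A,B,D\}$.
\end{itemize}
Every reaction of order at least two belongs to a fair pair. So the drift is linear, and it does not involve $\theta$.

A state is fresh if it contains only $A$, $B$ and $D$. A cycle is fatal if at some time in environment $1$ we have $K\ge2$ and no marker is present. It is quiet if it is not fatal, no collapse pair fires, there are never zero molecules, and it ends fresh. Property (H1) is immediate.

\subsection{Verification}

An \emph{excursion} is a period in environment $1$ from the appearance of a marker until no marker remains. It is \emph{orderly} if every transition in it, after the first, belongs to an available pair of the highest priority for that marker.

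\begin{lemma}\label{lem:orderly}
An orderly excursion begun by a proposal at state $x$ ends at $x-y+y'$ if the rule is applicable, and at $x$ otherwise. One begun by the inflow of a marker ends at $x$, $x-y$ or $x-y'$. From a fresh state, w.h.p.\ the following hold until the cycle ends or becomes fatal: all excursions are orderly, no collapse pair fires, and $A+B+D\ge n/2$.
\end{lemma}

\begin{proof}
A proposal leads to $x+W+y'$. If $x$ contains an inhibitor, then abort is available at every state $x+k(W+y')$ with $k\ge1$. So $k$ performs a simple random walk, and the excursion ends at $x$.

If the rule is applicable, then at every state $x-y+y'+k(W+y)$ with $k\ge1$, commit is available and abort is not. The excursion ends at $x-y+y'$.

In the remaining case $x\not\ge y$. Since $y$ and $y'$ have disjoint supports, commit is unavailable at all states $x+k(W+y')$. Undo is available there, and abort makes the same jumps. The excursion ends at $x$.

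After the inflow of a marker, the same reasoning shows that the excursion removes $y'$, $y$, $y'$ or nothing, according to whether it begins with abort, commit, undo or discard.

For the last claim, stop the process when the cycle ends or becomes fatal, when a transition violates orderliness, when $A+B+D<n/2$, or when there are more than $n^2$ molecules. Before that time no collapse pair fires, since $K\ge2$ only during excursions. So w.h.p.\ neither of the last two causes occurs, by gambler's ruin and Lemma \ref{lem:growth}.

The expected number of excursions before stopping is $O(n^2)$. In each of them the marker count is a simple random walk from $1$, stopped at $0$ or above $n^2$, which takes $O(n^2)$ steps on average. If the highest available priority is $j$, its rate is at least $cm^j$. All competing transitions together have rate at most $Cn^{12}m^{j-20}$. Indeed, the pairs of lower priority have at most four non-memory reactants, and all other reactions have order at most six. So orderliness is violated with probability $O(n^4\cdot n^{12-20})$.
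\end{proof}

Thus, with the excursions cut out, the process behaves w.h.p.\ as though each applicable rule fired at a rate equal to the total count of its drivers. The next lemma gives bounds that hold however large the counts are.

\begin{lemma}\label{lem:clean}
For every initial state and every species $S\notin\{A,B,D\}$, we have $\E[(1+m)S^{1/2}]\le C$ at the end of the cycle. From every state in environment $1$ with $K\ge2$ and no marker, $\E(1+n')^\gamma\le C$ for small $\gamma$.
\end{lemma}

\begin{proof}
Let $f(x)=-(1+x)^{-1/2}$. This function is bounded, and its second difference at $x\ge1$ is at most $-cx^{-5/2}$. In environment $2$, the cleaning pairs change $S$ by $\pm1$ at rate at least $c(1+m)S^3-C$. The other reactions contribute at most $C$ to the drift of $f(S)$. So
\[
\mathcal L_\kappa f(S)\le C-c(1+m)S^{1/2}.
\]
By Dynkin's formula, the integral of $(1+m)S^{1/2}$ over the sojourn in environment $2$ has bounded mean. The sojourn ends at rate $\kappa$, which gives the first claim.

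For the second, let $\xi$ be the first time that there is a proposal, an inflow or a switch, or that $K$ drops below $2$. These events have total rate between $\kappa$ and $C(1+m)$. Before $\xi$, the collapse pairs change $m$ by $\pm1$ at rate at least $(m)_4$, so $\mathcal L_\kappa f(m)\le C-cm^{3/2}$. Therefore
\[
\E(1+m(\xi))^{1/2}\le C\,\E\int_0^\xi(1+m)^{3/2}\,dt\le C.
\]
At every state the drift of $m$ is at most $C(1+m)$. By Lemma \ref{lem:growth}, $m$ has bounded $\gamma$-th moment at the end of the cycle. The first claim bounds the remaining species.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
If a cycle does not end fresh, then at its end
\[
(1+n')^{1/2}\le2\sum_{S\notin\{A,B,D\}}(1+m)S^{1/2}.
\]
So Lemma \ref{lem:clean} gives (H4). It also shows that the probability of ending with $m\ge n/2$ but not fresh is $O(1/n)$. With Lemma \ref{lem:orderly}, this shows that a cycle from a fresh state is w.h.p.\ quiet or fatal. The second part of Lemma \ref{lem:clean} and the strong Markov property complete (H2).

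For (H3), work with the excursions cut out, and let $\ell=n^{1/100}$. The start rule creates one $q_0$, and is inhibited during the rest of the run. The other rules then execute the program, with total rate at least $m$ at each step. At an advice toss, the jump that empties $V$ has rate $\theta m$, as does the jump that empties $U$, and either jump disables the pair. The rule $q^*\Rightarrow q^{**}$ has rate $m$. So $V$ is emptied with probability $\theta/(1+2\theta)=\beta$.

A run of at most $\ell$ instructions takes expected time $O(\ell/n)$. W.h.p.\ it contains no switch, no inflow, and no outflow of its $O(\ell)$ non-memory molecules. Also w.h.p.\ the memory counts change by at most $\sqrt n$, so each sample has the right probabilities up to $O(n^{-1/2})$. The model therefore agrees w.h.p.\ with a run of the program.

If the output is kill, the cycle is fatal. If it is hold, then $H:=H_1+H_2$ becomes positive. While positive, it increases at rate at least $n/2$, and decreases by at most two at rate at most $H+C$. The drift of $1/(1+H)$ is thus at most $C-cn\mathbf 1_{\{H\le2\}}$. So the expected time with $H\in\{1,2\}$ is $O(1/n)$, and w.h.p.\ $H$ stays positive until the switch. The rules of the program then remain inhibited, and $K$ arises only by inflow. Each $K$ is removed at rate at least $n/2$, so w.h.p.\ two are never present together. Hence the cycle is w.h.p.\ not fatal, which proves (H3).
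\end{proof}

We can now assemble the main results.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:effective}]
Lemma \ref{lem:program} and Propositions \ref{prop:abstract}, \ref{prop:bi} and \ref{prop:lin} show that (i) implies (iii) and (iv). The other implications were proved in Section \ref{sec:main}. The program does not depend on the triple, so only $\beta$ varies, and it does not enter the drift in Proposition \ref{prop:lin}. In the effective case we use the program with no advice coin, for which all rate constants are rational.
\end{proof}

\section{Examples}\label{sec:examples}

Each triple below is effective. It is therefore realized with rational rate constants, both by a bimolecular model and by a model with linear drift. The first example shows that in neither class is there a general principle for fast or slow switching.

\begin{example}
Let $E=P=\bigcup_{j\in\ZZ}(4^j,2\cdot4^j)$, and let $T$ be the complement. The model alternates infinitely often between exponential ergodicity and evanescence, both as $\kappa\to0$ and as $\kappa\to\infty$.\hfill //
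\end{example}

The next example has no interval of constant behavior.

\begin{example}
Let $E=\varnothing$, let $P$ be the positive rationals, and let $T$ be the positive algebraic irrationals. The model is null recurrent exactly when $\kappa$ is transcendental. By contrast, no SOM model is positive recurrent exactly at the irrationals, since by Baire's theorem they do not form an $F_\sigma$ set.\hfill //
\end{example}

The last example limits what any stability criterion can achieve.

\begin{example}\label{ex:undecidable}
Let $\mathcal H$ be the set of positive integers that encode halting Turing machines. Let $E=P=\bigcup_{j\in\mathcal H}(j-\frac12,j+\frac12)$, and let $T$ be the complement. At each integer $\kappa$, this one fixed model is either exponentially ergodic or evanescent, and no algorithm can decide which.\hfill //
\end{example}

\section{Open Problems}\label{sec:open}

Our networks are large and designed for the purpose, and those with linear drift use reactions of order up to $85$. We have not tried to minimize either quantity. We also do not know whether the two restrictions can be imposed together.

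\begin{question}
Which phase diagrams occur for SOM models that are bimolecular and also have linear drift?
\end{question}

Both constructions need nonlinear reactions. They leave open the following question about the class in which the examples of \cite[Section 5]{CHX} lie.

\begin{question}
Can an SOM model with at-most-monomolecular reactions have infinitely many phase transitions?
\end{question}

\section*{Appendix}

We use the following standard criteria; see \cite[Chapter 4]{Chen} and \cite{Norris}.

\begin{theorem}\label{thm:hitting}
Consider an irreducible non-explosive Markov chain with finitely many transitions from each state, and with total jump rates bounded away from zero. Let $F$ be a finite nonempty set of states. The chain is recurrent, positive recurrent, or exponentially ergodic if and only if the hitting time of $F$ from every state is almost surely finite, has finite mean, or has an exponentially decaying tail, respectively. The same holds with the return times to $F$ from the states of $F$.
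\end{theorem}

We also use an elementary consequence of \eqref{eq:growth}.

\begin{lemma}\label{lem:growth}
In an SOM model satisfying \eqref{eq:growth}, w.h.p.\ there are at most $n^2$ molecules throughout the current cycle. If $g$ is one plus a sum of species counts and $\mathcal L_\kappa g\le Cg$, then its value $g'$ at the end of the current cycle satisfies $\E(g')^\gamma\le Cg^\gamma$ for all small $\gamma>0$.
\end{lemma}

\begin{proof}
Conditionally on the environment, $e^{-Ct}g(Z_\kappa(t))$ is a supermartingale. If $\xi$ is the remaining length of the cycle, Jensen's inequality gives $\E(g')^\gamma\le g^\gamma\,\E e^{C\gamma\xi}$, and the last factor is finite for small $\gamma$. For the first claim take $g=1+\|x\|_1$. W.h.p.\ $e^{C\xi}\le\sqrt n$, and the maximal inequality for supermartingales completes the proof.
\end{proof}

\end{document}
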